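\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\ve}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ag}{\widehat{\mathfrak g}}

\begin{document}

\title{The elliptic reflection equation and $q$-Onsager algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
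For every affine Lie algebra, the reflection algebra of the elliptic dynamical $R$-matrix is shown to be isomorphic, over power series in the nome, to the tensor product of two trigonometric reflection algebras. The isomorphism is an explicit infinite product. For Baxter's eight-vertex $R$-matrix, the reflection algebra is the $q$-Onsager algebra tensored with a polynomial ring. For $|q|\neq1$, any two finite dimensional modules over a generalized $q$-Onsager algebra yield a meromorphic solution of the elliptic reflection equation. These solutions give the monodromy of the boundary $q$KZ equations.
\end{abstract}

\maketitle

\section{Introduction}
The trigonometric solutions of the Yang--Baxter equation are governed by the quantum affine algebras $U_q(\ag)$, which can be presented by Chevalley generators, by currents or by ``RLL'' relations \cite{DF}. The elliptic solutions turned out to be governed by the same algebras. Frenkel and Reshetikhin \cite{FR} found them as connection matrices of the quantum Knizhnik--Zamolodchikov ($q$KZ) equations. Fr{\o}nsdal \cite{Fr} and Jimbo, Konno, Odake and Shiraishi \cite{JKOS} (see also \cite{ABRR}) then wrote them as twists of the universal $R$-matrix by an infinite product $J$:
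\[
\boxed{U_q(\ag),\ R}\ \xrightarrow{\ \text{twist}\ }\ \boxed{\text{elliptic }\cR=J_{21}^{-1}RJ_{12}}\ \xleftarrow{\ \text{monodromy}\ }\ \boxed{q\text{KZ equations}}
\]

In the presence of a boundary one has to solve the reflection equation \cite{C1,Sk}. Baseilhac and Shigechi \cite{BS} identified the ``RKRK'' algebra of the six-vertex $R$-matrix with a current algebra $\cA_q$, and related it to the $q$-Onsager algebra $O_q$. The exact relation, which corrects \cite[Theorem 3]{BS}, is due to Terwilliger \cite{T}: $\cA_q$ is $O_q$ tensored with a polynomial ring. See \cite{BG} for recent developments. For arbitrary $\ag$ there are generalized $q$-Onsager algebras $O_q(\ag)$ \cite{BB,Ko}, and they carry universal trigonometric $K$-operators \cite{KY,AV1,AV2}.

Elliptic $K$-matrices, in contrast, have been found one model at a time: for the eight-vertex model \cite{IK,dVG}, for Belavin's model \cite{KH}, and for face models of classical type \cite{BPO,BFKZ}. To our knowledge there has been neither a construction valid for all types and representations, nor a description of the algebra defined by the elliptic reflection equation.

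In this paper we give both. The elliptic curve has two independent reflections, and the elliptic algebra consists of \emph{two} commuting trigonometric ones. Let $K$ and $K'$ be trigonometric $K$-operators whose entries commute with each other. Then, up to diagonal factors specified below,
\[
\cK(z)=\big[K'(\ve/z)K(\ve^2/z)K'(\ve^3/z)\cdots\big]^{-1}K(z)\big[K'(\ve z)K(\ve^2z)K'(\ve^3z)\cdots\big]
\]
solves the elliptic reflection equation. Conversely, every solution which is a power series in $z$ and $\ve/z$, with normalized constant factor, has this form for a unique pair $(K,K')$.

The closest earlier work is Stokman's \cite{St}. Using Askey--Wilson functions, he computed the connection matrices of the spin-$\frac12$ boundary $q$KZ equations, and so obtained a four-parameter elliptic $K$-matrix from two trigonometric ones. Theorem \ref{th3} extends this to all affine types, all representations and operator-valued boundaries. Our infinite product is modelled on the twistor of \cite{Fr,JKOS,ABRR}. A classical relative of it is the boundary fusion operator of \cite{SR}.

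The text is arranged as follows. Section 2 constructs the elliptic $K$-operator (Theorem \ref{th1}). Section 3 shows that it is the universal solution (Theorem \ref{th2}) and treats the eight-vertex model. Section 4 proves convergence on finite dimensional $O_q(\ag)$-modules and computes the monodromy of the boundary $q$KZ equations (Theorem \ref{th3}).

\begin{notation}
The number $q\in\C^*$ is not a root of unity, and $\log q$ is fixed. The affine Lie algebra $\ag$ may be twisted. Its quantum affine algebra $U$, without derivation, has generators $e_i,f_i,k_i^{\pm1}$ and coproduct
\[
\Delta(e_i)=e_i\otimes k_i+1\otimes e_i,\qquad \Delta(f_i)=f_i\otimes1+k_i^{-1}\otimes f_i .
\]
We set $q_i=q^{(\alpha_i,\alpha_i)/2}$. All $U$-modules are finite dimensional and of type $1$, so their weights lie in the lattice $P$ of level zero weights modulo $\delta$. A character $x$ of $P$ acts on a vector of weight $\mu$ by $x^\mu$. The symbol $h$ stands for the weight of a vector, and $h_j$ for the weight of the $j$-th tensor factor.
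\end{notation}

\section{An elliptic $K$-operator}
Put $t=(h_1,h_2)$ and $g=q^{-(h,h)/2}$. The universal $R$-matrix is
\[
R=q^{t}\Theta,\qquad \Theta=1+\sum_i(q_i-q_i^{-1})\,e_i\otimes f_i+\cdots .
\]
Let $V(z)$ be the twist of a module $V$ by $e_i\mapsto ze_i$, $f_i\mapsto z^{-1}f_i$ for all $i$. Let $\bar V$ be its twist by the involution $\psi:e_i\leftrightarrow f_i$, $k_i\mapsto k_i^{-1}$. Operators with two legs act on $V_1(z_1)\otimes V_2(z_2)$. A bar on the index $j$ means that $V_j(z_j)$ is replaced by its $\psi$-twist $\bar V_j(z_j^{-1})$. This is the same vector space, and $h_j$ always refers to the weights of $V_j$. Since $(\psi\otimes\psi)R=R_{21}$, we have
\begin{equation}\label{RS}
R=R_{12}=R_{\bar2\bar1}=q^t+O(z_1/z_2),\qquad S:=R_{1\bar2}=R_{2\bar1}=q^{-t}+O(z_1z_2).
\end{equation}

The second boundary depends on a diagram automorphism $\tau$ with $\tau^2=\id$ and on a character $\xi$ of $P$. The main case is $\tau=\id$, where we take $\xi=1$. The eight-vertex model requires $\tau\neq\id$. Write $V^\tau$ for the twist of $V$ by $\tau$, and put
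\[
t'=(h_1,\tau h_2),\qquad g'=\xi\,q^{-(h,\tau h)/2},\qquad S'=(\id\otimes\tau)S=(\tau\otimes\id)S .
\]
The operator $R$ preserves $h_1+h_2$. The operator $S'$ preserves $h_1-\tau h_2$, and its constant term is $q^{-t'}$.

The dynamical variable $x$ runs over the identity component $H$ of the group of $\tau$-invariant characters of $P$. For $\nu\in P$, we write $xq^\nu\in H$ for the character $\mu\mapsto x^\mu q^{(\nu+\tau\nu,\mu)/2}$.

Fix a class $\cV$ of modules which is stable under $V\mapsto V(a),\bar V,V^\tau$ for $a\in\C^*$, and in which some nonzero weight occurs. The weights occurring in $\cV$ then span $P\otimes\mathbb Q$. A \emph{family} over an algebra $\fA$ is a collection of series $Y_V(z)\in(\End V\otimes\fA)[[z]]$, $V\in\cV$, which commute with module maps and satisfy $Y_{V(a)}(z)=Y_V(az)$.

\begin{defn}[Trigonometric reflection algebras]
The algebra $\cB$ is generated by the coefficients of a family $K$, and the algebra $\cB'$ by those of a family $K'$, subject respectively to
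\begin{align}
K(0)&=g,& RK_1SK_2&=K_2SK_1R,\label{RE}\\
K'(0)&=g',& RK'_1S'K'_2&=K'_2S'K'_1R.\label{RE'}
\end{align}
\end{defn}

Thus $\cB'=\cB$ if $\tau=\id$. At $z_1=0$, relation \eqref{RE'} says that $K'_2$ commutes with $q^{t-t'}$. Hence
\begin{equation}\label{inv}
\text{$K'$ changes weights only by $\tau$-invariant elements of $P$.}
\end{equation}

\begin{rem}\label{sl2}
Let $\ag=\widehat{sl_2}$, and let $\cV$ consist of the modules isomorphic to some $V(a)$, where $V=\C^2$, $e_1=f_0=\sigma^+$, $e_0=f_1=\sigma^-$. A family is then a single matrix with $Y(-z)=\sigma^zY(z)\sigma^z$. The matrix $\sigma=\sigma^x$ identifies $\bar V$ with $V$. So \eqref{RE} is the reflection equation of \cite{BS} for $\sigma K(z)$, with $u=1/z$ and $k_+=k_-$. By \cite[Theorems 1, 2]{BS}, $\cB\cong\cA_q$.
\end{rem}

Let $\ve$ be a formal variable and $p=\ve^2$. For a family $Y$ put $\ph(Y)_V(z)=Y_{V^\tau}(pz)$. For operators with two legs, $\ph_j$ denotes this operation on the $j$-th leg, and $\Phi=\ph_1\ph_2$. Then
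\[
\Phi(R)=R,\qquad \ph_1(S)=\ph_2(S)=S'(pz_1z_2).
\]

Let $\theta$ be $\ph$, $\ph_1$ or $\Phi$, and grade series by the degree in $z$, in $z_1$, or the total degree respectively. Suppose that $Y$ has no terms of negative degree and that its part $Y_0$ of degree zero is invertible. Since $\theta$ multiplies terms of degree $n$ by $p^n$, the equation
\begin{equation}\label{Pi}
\Pi=Y\,\theta(\Pi)\,Y_0^{-1}
\end{equation}
has a unique solution of the form $1+(\text{positive degree})$. It is the $\ve$-adic limit
\[
\Pi_\theta(Y)=\lim_{n\to\infty}Y\theta(Y)\cdots\theta^n(Y)\,\big(Y_0\theta(Y_0)\cdots\theta^n(Y_0)\big)^{-1}.
\]
The elliptic $R$-matrix is defined by
\begin{equation}\label{J}
D=x^2gg',\qquad J_{12}=\Pi_{\ph_1}\big(D_1\ph_1(\Theta)\big),\qquad \cR_{12}=J_{21}^{-1}R_{12}J_{12}.
\end{equation}
For $\tau=\id$, $J^{-1}$ is the face type twistor of \cite{JKOS}, with $q^{-1}$ in place of $q$, and $\cR$ is the elliptic dynamical $R$-matrix of $\ag$. Baxter's $R$-matrix will appear in Section 3.

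By a \emph{coefficient algebra} we mean an $\ve$-adically complete $\C[[\ve]]$-algebra $\fA$. We write $\fA[H]$ for the $\ve$-adic completion of $\fA\otimes\C[H]$.

\begin{defn}[Elliptic $K$-operator]\label{defell}
An elliptic $K$-operator over $\fA$ is a pair of families $Y,Z$ over $\fA[H]$, with $Y(0)=1$ and $Z(0)=g$, such that
\begin{equation}\label{gauss}
\cK_V(z;x)=Y_{\bar V}(\ve/z;x)^{-1}Z_V(z;x)
\end{equation}
satisfies the dynamical reflection equation
\begin{equation}\label{ERE}
\cR_{\bar2\bar1}\,\cK_1(xq^{h_2})\,\cR_{1\bar2}\,\cK_2(xq^{-h_1})=\cK_2(xq^{h_1})\,\cR_{2\bar1}\,\cK_1(xq^{-h_2})\,\cR_{12}.
\end{equation}
\end{defn}

Formula \eqref{gauss} says that the middle factor in the Birkhoff decomposition of $\cK$ is $g$. This normalization corresponds to fixing the constants $k_\pm$ in \cite{BS}. To read \eqref{ERE} as a list of relations, put
\[
u_0=\ve/z_1,\qquad u_1=z_1/z_2,\qquad u_2=z_2,\qquad\text{so that}\quad u_0u_1u_2=\ve .
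\]
The operator $J_{12}$ is a power series in $p$ and $pz_1/z_2$. Also $pz_2/z_1=u_0^2u_1u_2^2$ and $p/(z_1z_2)=u_0^2u_1$. So every factor in \eqref{ERE} is a power series in the $u_i$. The difference of the two sides is a sum $\sum_m r_m\,m$ over the monomials $m$ in the $u_i$ that are not divisible by $u_0u_1u_2$, with $r_m$ depending on $\ve$. The relations are $r_m=0$.

We now work over $(\cB\otimes\cB')[[\ve]]$. Define the \emph{boundary twistor} $X$ by
\begin{equation}\label{X}
L(z)=xK'(\ve z)x,\qquad T=L\,\ph(K),\qquad X=\Pi_\ph(T).
\end{equation}
Here $T(0)=D$, and $X$ is a power series in $\ve$ and $\ve z$. We also need the two-leg operators
\begin{align*}
T_{12}&=L_1\ph_1(S)L_2\,\Phi(K_1SK_2),& X_{12}&=\Pi_\Phi(T_{12}),& F_{12}&=X_{12}J_{12},\\
A&=L_1\,\ph_1(SK_1R),& E_{12}&=\Pi_{\ph_1}(A).
\end{align*}

\begin{prop}\label{key}
The following identities hold:
\begin{align}
RX_{12}&=X_{21}R,\label{k1}\\
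X_{12}^{-1}A\,\ph_1(X_{12})&=D_1\ph_1(\Theta),\label{k2}\\
F_{12}&=E_{12}\,X_2(xq^{-h_1}),\label{k3}\\
K_2E_{12}&=E_{1\bar2}K_2 .\label{k4}
\end{align}
\end{prop}

\begin{proof}
The operator $x_1x_2^{-1}$ commutes with $S'$, and $x_1x_2$ commutes with $R$. So \eqref{RE'} gives $RL_1\ph_1(S)L_2=L_2\ph_1(S)L_1R$. Together with \eqref{RE} this yields $RT_{12}=T_{21}R$. Taking the part of total degree zero, the constant term $D_{12}$ of $T_{12}$ satisfies $RD_{12}=D_{21}R$. Since $\Phi(R)=R$, the product formula for $X_{12}$ gives \eqref{k1}.

Put $C=R^{-1}L_2\ph_2(SK_2)$. The entries of $K$ commute with those of $L$, so
\[
A\,\ph_1(C)=T_{12},\qquad C\,\ph_2(A)=R^{-1}T_{21}R=T_{12}.
\]
Here $\ph_2(A)$ is defined, because $z_2^{-1}$ enters $A$ only through $pz_1/z_2$. It follows that
\[
T_{12}\,\Phi(A)=A\,\ph_1\big(C\ph_2(A)\big)=A\,\ph_1(T_{12}).
\]
Let $G$ be the left side of \eqref{k2}. Substituting $X_{12}=T_{12}\Phi(X_{12})D_{12}^{-1}$ into $G$ and using the last identity, we get
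\[
G=D_{12}\,\Phi(G)\,\ph_1(D_{12})^{-1}.
\]
So a part of $G$ of positive total degree is divisible by every power of $p$, and vanishes. The part of degree zero is that of $A$, namely $L_1(0)\ph_1(q^{-t}g_1R)=D_1\ph_1(\Theta)$. This proves \eqref{k2}.

By \eqref{k2} and the definition of $J$,
\begin{equation}\label{Feq}
F_{12}=A\,\ph_1(F_{12})\,D_1^{-1}.
\end{equation}
At $z_1=0$, property \eqref{inv} gives
\[
T_{12}=D_1\,q^{-t'}L_2\,q^{-t}\ph_2(K_2)=D_1\,T_2(xq^{-h_1}).
\]
The operator $X_2(xq^{-h_1})$ is fixed by $\ph_1$ and commutes with $D_1$. By uniqueness in \eqref{Pi}, it is the value of $X_{12}$, and hence of $F_{12}$, at $z_1=0$. Therefore $F_{12}X_2(xq^{-h_1})^{-1}$ also solves \eqref{Feq}, and it equals $1$ at $z_1=0$. Since $A=D_1$ at $z_1=0$, this solution is $E_{12}$. This proves \eqref{k3}.

Finally, barring the index $2$ exchanges $R$ and $S$, so it turns $A$ into $\bar A=L_1\ph_1(RK_1S)$. By \eqref{RE}, $K_2\ph_1^n(A)=\ph_1^n(\bar A)K_2$ for all $n\ge0$. As $K_2$ commutes with $\ph_1^n(D_1)$, the product formula for $E_{12}$ gives \eqref{k4}.
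\end{proof}

\begin{thm}\label{th1}
The formula
\begin{equation}\label{Kell}
\cK_V(z;x)=X_{\bar V}(z^{-1};x)^{-1}\,K_V(z)\,X_V(z;x)
\end{equation}
defines an elliptic $K$-operator over $(\cB\otimes\cB')[[\ve]]$.
\end{thm}

\begin{proof}
It has the form \eqref{gauss}, with $Y(\ve z)=X(z)$ and $Z=KX$. Proposition \ref{key} gives the exchange relations
\begin{equation}\label{exch}
R_{12}F_{12}=F_{21}\cR_{12},\qquad K_2F_{12}=F_{1\bar2}\,\cK_2(xq^{-h_1}).
\end{equation}
Modulo any power of $\ve$, the operators $X$, $J$, $F$ are invertible Laurent polynomials in the spectral parameters. So we may permute and bar the indices in \eqref{exch}, and multiply the results as power series in $\ve$ whose coefficients are Laurent series in $u_1,u_2$. By \eqref{RS}, relation \eqref{RE} reads
\[
R_{\bar2\bar1}K_1R_{1\bar2}K_2=K_2R_{2\bar1}K_1R_{12}.
\]
Multiply it on the right by $F_{12}$ and move $F$ to the left using \eqref{exch}. On the left side $F$ becomes successively $F_{1\bar2}$, $F_{\bar21}$, $F_{\bar2\bar1}$, $F_{\bar1\bar2}$. On the right side it becomes $F_{21}$, $F_{2\bar1}$, $F_{\bar12}$, $F_{\bar1\bar2}$. The weight of a barred leg $j$ is $-h_j$, so cancelling $F_{\bar1\bar2}$ leaves \eqref{ERE}.
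\end{proof}

The construction is compatible with Sklyanin's dressing \cite{Sk}, which adds a site to a spin chain. Fix $V_2=W\in\cV$ and $z_2=1$. Then $K^W=SK_1R$ is again a solution of \eqref{RE}, with coefficients in $\End W\otimes\cB$.

\begin{prop}\label{dress}
The elliptic $K$-operator attached to $(K^W,K')$ is
\[
X_2(xq^{h_1})\cdot\cR_{2\bar1}\,\cK_1(xq^{-h_2})\,\cR_{12}\cdot X_2(xq^{-h_1})^{-1}.
\]
\end{prop}

\begin{proof}
The twistor \eqref{X} of $(K^W,K')$ is $E_{12}$. So the operator in question is $E_{\bar12}^{-1}R_{2\bar1}K_1R_{12}E_{12}$. Now use \eqref{k3} and \eqref{exch}.
\end{proof}

\section{The elliptic reflection algebra}
We now show that there are no other solutions.

\begin{thm}\label{th2}
Every elliptic $K$-operator over a coefficient algebra $\fA$ is the image of \eqref{Kell} under a unique $\C[[\ve]]$-algebra homomorphism $(\cB\otimes\cB')[[\ve]]\to\fA$. In other words, the elliptic reflection algebra, defined as the universal coefficient algebra for Definition \ref{defell}, exists and is isomorphic to $(\cB\otimes\cB')[[\ve]]$.
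\end{thm}

\begin{proof}
\emph{Change of generators.} Formulas \eqref{X} and \eqref{Kell} are equivalent to
\begin{equation}\label{change}
Z_V(z)=K_V(z)\,Y_V(\ve z),\qquad Y_V(w)\,D=xK'_V(w)x\,Z_{V^\tau}(\ve w).
\end{equation}
These equations make sense for arbitrary families over $\fA[H]$, and they can be solved for $K,K'$. They give a bijection between pairs $(Y,Z)$ with constant terms $(1,g)$ and pairs $(K,K')$ with constant terms $(g,g')$. So an elliptic $K$-operator determines families $K(z;x)$ and $K'(w;x)$. We have to show that they do not depend on $x$, that they satisfy \eqref{RE} and \eqref{RE'}, and that their entries commute with each other.

\emph{Reduction to leading order.} Let $\fF$ be the $\C[H]$-algebra freely generated by the coefficients of families $K^{(\nu)},K'^{(\nu)}$, $\nu\in P$, with constant terms $g,g'$. Let $\fJ$ be the kernel of the map $\fF\to\cB\otimes\cB'\otimes\C[H]$ that forgets $\nu$. Define $\cK(xq^\nu)$ from $K^{(\nu)},K'^{(\nu)}$ by \eqref{change}, with $xq^\nu$ in place of $x$. The relations $r_m$ then become series $\sum_{k\ge0}r_{m,k}\ve^k$ with entries in $\fF$. By Theorem \ref{th1}, the entries of all $r_{m,k}$ lie in $\fJ$.

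Let $\pi:\fF\to\fA[H]$ send $K^{(\nu)},K'^{(\nu)}$ to $K(xq^\nu),K'(xq^\nu)$. We need $\pi(\fJ)=0$. It suffices to prove $\pi(\fJ)\subset\ve^n\fA[H]$ for all $n$, which is trivial for $n=0$. Assume it for $n$. Since $\sum_k\pi(r_{m,k})\ve^k=0$, all the $\pi(r_{m,0})$ vanish modulo $\ve^{n+1}$. For the rest of the proof we compute modulo $\ve^{n+1}$.

\emph{The leading relations.} The $r_{m,0}$ are the coefficients of the three equations obtained from \eqref{ERE} over $\fF$ by setting $u_0=0$, $u_1=0$ or $u_2=0$. At leading order, \eqref{change} reads $Z=K$ and $Y=xK'g'^{-1}x^{-1}$. So $\cK(z)$ becomes $K(z)$ at $\ve/z=0$. At $z=0$ it becomes
\[
M(w;x)=x^{-1}\bar g'\,N(w;x)\,g\,x,\qquad N(w;x)=K'_{\bar V}(w;x)^{-1},\qquad w=\ve/z .
\]
Here $x$ acts through the weights of $V$. We write $\bar g'$ and $\bar D=x^{-2}g\bar g'$ for the operators $g'$ and $D$ of $\bar V$.

In the three specializations, all the twistors $J$ in \eqref{ERE} become $1$, with the exception of $J_{\bar21}$ and $J_{\bar12}$ at $u_2=0$. These reduce to the first factor of their product formula. Thus $J_{\bar21}$ becomes $\bar D_2\,q^{t'}\bar S\,\bar D_2^{-1}$, and similarly for $J_{\bar12}$, where $\bar S$ is the operator $S'$ on $\bar V_1(w_1)\otimes\bar V_2(w_2)$. Put $\Sigma_j=\bar D_j\bar S^{-1}q^{-t-t'}\bar D_j^{-1}$. The three equations are
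\begin{align}
R\,K_1(xq^{h_2})\,S\,K_2(xq^{-h_1})&=K_2(xq^{h_1})\,S\,K_1(xq^{-h_2})\,R,\label{s0}\\
q^tM_1(xq^{h_2})\,q^{-t}K_2(xq^{-h_1})&=K_2(xq^{h_1})\,q^{-t}M_1(xq^{-h_2})\,q^t,\label{s1}\\
R\,M_1(xq^{h_2})\,\Sigma_2\,M_2(xq^{-h_1})&=M_2(xq^{h_1})\,\Sigma_1\,M_1(xq^{-h_2})\,R.\label{s2}
\end{align}

\emph{Independence of $x$.} At $z_1=0$, equation \eqref{s0} says that $K(xq^{-\mu})=K(xq^{\mu})$ for every weight $\mu$ occurring in $\cV$. The coefficients of $K$ are Laurent polynomials in $x$, these weights span $P\otimes\mathbb Q$, and $q$ is not a root of unity. So $K$ does not depend on $x$, and \eqref{s0} becomes \eqref{RE}.

At $z_2=0$, equation \eqref{s1} says that
\[
q^tM_1(xq^{h_2})q^{-t}=q^{-t}M_1(xq^{-h_2})q^t .
\]
Suppose that a monomial $x^\nu$ occurs in the part of $M$ that changes weights by $\beta$. Then $2\beta+\nu+\tau\nu=0$. Hence $\tau\beta=\beta$, and $x^\nu=x^{-\beta}$ on $H$. So $N$ does not depend on $x$, and it changes weights only by $\tau$-invariant elements. Consequently
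\[
M_1(xq^{\pm h_2})=q^{\mp t}M_1(x)\,q^{\pm t}=q^{\mp t'}M_1(x)\,q^{\pm t'},
\]
and similarly for $M_2$.

\emph{The remaining relations.} Equation \eqref{s1} now reads $M_1(x)K_2=K_2M_1(x)$. So the entries of $K$ commute with those of $N$, and hence with those of $K'$.

In \eqref{s2}, write $M_1(xq^{h_2})=q^{-t'}M_1(x)q^{t'}$ and $M_2(xq^{-h_1})=q^tM_2(x)q^{-t}$. The factors standing between $N_1$ and $N_2$ on the left side multiply to
\[
x_2^{-1}\bar g'_2\cdot\Omega\,\bar S^{-1}\Omega^{-1}\cdot x_1g_1,\qquad \Omega=x_1x_2^{-1}g_1g_2\,q^{t'} .
\]
The operator $\Omega$ is a function of $h_1-\tau h_2$, so it commutes with $\bar S$. Therefore
\[
M_1(xq^{h_2})\,\Sigma_2\,M_2(xq^{-h_1})=\big(x_1^{-1}x_2^{-1}\bar g'_1\bar g'_2\,q^{-t'}\big)\,N_1\bar S^{-1}N_2\,\big(x_1x_2\,g_1g_2\,q^{-t}\big).
\]
The same holds with $1$ and $2$ exchanged. Both brackets are functions of $h_1+h_2$, so they commute with $R$. Thus \eqref{s2} becomes $RN_1\bar S^{-1}N_2=N_2\bar S^{-1}N_1R$. Since $R=R_{\bar2\bar1}$, inverting this gives \eqref{RE'} on $\bar V_2(w_2)\otimes\bar V_1(w_1)$.

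We have shown that, modulo $\ve^{n+1}$, the map $\pi$ factors through $\cB\otimes\cB'\otimes\C[H]$. This completes the induction.
\end{proof}

By Remark \ref{sl2}, the reflection algebra of the elliptic face model of type $\widehat{sl_2}$ is $(\cA_q\otimes\cA_q)[[\ve]]$. Scalar solutions of \eqref{RE} then depend on two parameters besides a scalar factor, which accounts for the four parameters in \cite{St}.

We turn to the eight-vertex model. Keep the setting of Remark \ref{sl2}, but let $\tau$ exchange the two nodes. Then $H$ is a point, so \eqref{ERE} has no dynamical variable. The matrix $\sigma$ identifies both $\bar V$ and $V^\tau$ with $V$, and $D=\mathrm{diag}(\xi,\xi^{-1})$ with $\xi\in\C^*$. Put $\lambda_\pm(z)=(1\pm qz)/(1\pm q^{-1}z)$. Baxter's $R$-matrix $\mathsf R(z)$ has the eigenvalues
\begin{equation}\label{8v}
a\pm d=\prod_{k\ge1}\frac{\lambda_\pm(p^{2k-1}z)}{\lambda_\pm(p^{2k-1}/z)},\qquad
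b\pm c=q^{-1}\lambda_\pm(z)\prod_{k\ge1}\frac{\lambda_\pm(p^{2k}z)}{\lambda_\pm(p^{2k}/z)}
\end{equation}
on $|{+}{+}\rangle\pm|{-}{-}\rangle$ and $|{+}{-}\rangle\pm|{-}{+}\rangle$ respectively. This is the parametrization used in \cite{JKOS}, with $(q^{-1},p^2)$ in place of $(q,p)$.

\begin{cor}\label{xyz}
Consider the $\ve$-adically complete algebra generated by the coefficients of $2\times2$ matrices $\mathsf K^\pm(z)=1+O(z)$ with $\mathsf K^\pm(-z)=\sigma^z\mathsf K^\pm(z)\sigma^z$, subject to
\begin{gather*}
\mathsf R(z_1/z_2)\,\mathsf K_1(z_1)\,\mathsf R(z_1z_2)\,\mathsf K_2(z_2)=\mathsf K_2(z_2)\,\mathsf R(z_1z_2)\,\mathsf K_1(z_1)\,\mathsf R(z_1/z_2),\\
\text{where}\quad \mathsf K(z)=\mathsf K^-(\ve/z)^{-1}\begin{pmatrix}0&\xi^{-1}\\ \xi&0\end{pmatrix}\mathsf K^+(z).
\end{gather*}
It is isomorphic to $(\cA_q\otimes\C[c_1,c_2,\dots])[[\ve]]$. Hence it is the completed tensor product of the $q$-Onsager algebra with a polynomial ring.
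\end{cor}

\begin{proof}
Up to a scalar series, $\Theta(z)$ has the eigenvalue $1$ on $|{+}{+}\rangle$ and $|{-}{-}\rangle$, and the eigenvalues $\lambda_\pm(z)$ on $|{+}{-}\rangle\pm|{-}{+}\rangle$. The matrix $G=D^{1/2}\otimes D^{1/2}$ commutes with $R$ and $\Theta$, and $G\sigma_1G^{-1}=D_1\sigma_1$. So $\tilde J=G^{-1}JG$ satisfies
\[
\tilde J(z)=\sigma_1\,\Theta(pz)\,\tilde J(pz)\,\sigma_1 .
\]
Up to signs, $\sigma_1$ exchanges $|{+}{+}\rangle\pm|{-}{-}\rangle$ with $|{+}{-}\rangle\pm|{-}{+}\rangle$. Up to a scalar series, the eigenvalues of $\tilde J$ on these vectors are therefore $\prod_{k\ge1}\lambda_\pm(p^{2k-1}z)$ and $\prod_{k\ge1}\lambda_\pm(p^{2k}z)$. So $G^{-1}\cR G$ is a scalar multiple of \eqref{8v}. The substitution $\mathsf K=q^{1/4}D^{-1/2}\sigma\cK D^{1/2}$ turns Definition \ref{defell} into the presentation above.

By Theorem \ref{th2} and Remark \ref{sl2}, it remains to find $\cB'$. By \eqref{inv}, $K'=\mathrm{diag}(\alpha,\delta)$, and $S'$ is the six-vertex matrix $R(z_1z_2)$. The diagonal entries of \eqref{RE'} say that all coefficients of $\alpha$ and $\delta$ commute. The other entries say that
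\[
(z_2^2-z_1^2)\big(\alpha(z_1)\alpha(z_2)-\delta(z_1)\delta(z_2)\big)=(1-z_1^2z_2^2)\big(\alpha(z_1)\delta(z_2)-\delta(z_1)\alpha(z_2)\big).
\]
Setting $z_1=0$ gives
\[
K'(z)=q^{1/4}\Big(1+\sum_{n\ge1}c_nz^{2n}\Big)\,\mathrm{diag}\big(\xi+\xi^{-1}z^2,\ \xi^{-1}+\xi z^2\big).
\]
This is a solution for all commuting $c_n$. So $\cB'=\C[c_1,c_2,\dots]$. The last assertion follows from \cite{T}.
\end{proof}

In this case Proposition \ref{dress} is a conjugation by an operator that does not depend on $z$. So Sklyanin's double-row monodromy matrix of the open XYZ chain is conjugate to the image of $\mathsf K(z)$ in the representation of $\cA_q$ given by the open XXZ chain.

\section{Modules over the generalized $q$-Onsager algebra\\ and the boundary $q$KZ equations}
In this section $|q|\neq1$, $\tau=\id$, and $\cV$ is the class of all modules. We pass from formal series to meromorphic functions, first for the trigonometric operators and then for the elliptic ones.

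\medskip
{\bf a. The trigonometric $K$-operator of a module.}

The algebra $O_q(\ag)$ is generated by the elements $B_i=f_i+q_i^{-1}e_ik_i^{-1}$ of $U$. They satisfy $\Delta(B_i)=B_i\otimes1+k_i^{-1}\otimes B_i$. We use the following theorem of Kolb--Yakimov \cite{KY} and Appel--Vlaar \cite{AV1,AV2}, written in our conventions. There is a series
\[
\mathbb K=g\Big(1+\sum_i(q_i-q_i^{-1})\,e_i\otimes B_i+\cdots\Big),
\]
with first leg in the positive Borel subalgebra, second leg in $O_q(\ag)$, and finitely many terms of each degree in the $e_i$, such that
\begin{equation}\label{univ}
\mathbb K\,\Delta(b)=(\psi\otimes\id)\Delta(b)\,\mathbb K\quad\big(b\in O_q(\ag)\big),\qquad(\Delta\otimes\id)\mathbb K=\mathbb K_{13}S_{12}\mathbb K_{23}.
\end{equation}
The second identity implies \eqref{RE}. So every finite dimensional $O_q(\ag)$-module $\mathsf M$ gives a solution $K$ of \eqref{RE} over $\End\,\mathsf M$.

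\begin{lem}\label{conv}
Let $|c|<1$, and let $G$ be holomorphic near $(0,Y_0)$. Every formal solution $Y(z)=Y_0+O(z)$ of $Y(z)=G(z,Y(cz))$ converges near $0$. Here $z$ may stand for several variables.
\end{lem}

\begin{proof}
Let $\ell$ be a local Lipschitz constant of $G$ in its second argument. Choose $n$ with $\ell|c|^n<1/2$. On a small polydisc, consider the holomorphic functions that are close to $Y_0$ and agree with $Y$ to order $n$. By the Schwarz lemma, the right side of the equation is a contraction of this set. Its fixed point has Taylor series $Y$, because the equation determines the coefficients of degree at least $n$ from the lower ones.
\end{proof}

The next proof is the argument of Etingof and Moura \cite{EM} for $R$, applied also to $K$.

\begin{lem}\label{mero}
The series $R_{VW}(z)$ and $K_V(z)$ converge near $0$ and extend meromorphically to $\C$.
\end{lem}

\begin{proof}
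Let $\mathcal S$ be the antipode and $V^*$ the dual module. From $(\mathcal S\otimes\id)R=R^{-1}$ we get
\[
R_{V^*W}(z)=\big(R_{VW}(z)^{-1}\big)^{\mathsf t},
\]
where $\mathsf t$ is the transposition in the first leg. Write $S=\sum s'\otimes s''$. Apply the antipode axiom to the coproduct formula in \eqref{univ}. On $V(z)\otimes\mathsf M$ it gives
\[
\Big(\sum\mathcal S(s')\,K_{V^*}(z)^{\mathsf t}\,s''\Big)K_V(z)=1 .
\]
The linear map $Y\mapsto\sum\mathcal S(s')Ys''$ has as coefficients the entries of $S_{V^*V}(z^2)$. At $z=0$ it multiplies each matrix unit by a nonzero number.

Since $\mathcal S^2(e_i)=q_i^2e_i$, we have $V^{**}\cong V(\kappa)$, where $\kappa^{\sum a_i}=\prod q_i^{2a_i}$ and $\delta=\sum a_i\alpha_i$. In particular $|\kappa|\ne1$. Treat first $Y=R_{VW}$ and then $Y=K_V$. Dualizing twice relates $Y(\kappa z)$ to $Y(z)$ by a composition of matrix inversions and of linear maps with meromorphic coefficients, all regular and invertible at $z=0$. Read in the appropriate direction, this is an equation as in Lemma \ref{conv}, with $c=\kappa^{\pm1}$. So $Y$ converges, and iterating the equation continues it to $\C$.
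\end{proof}

\begin{lem}\label{unit}
If $V$ and $\mathsf M$ are simple, then $K_{\bar V}(z^{-1})K_V(z)$ is a scalar function.
\end{lem}

\begin{proof}
By \eqref{univ}, this product commutes with the operators
\[
z^{-1}f_i\otimes1+k_i^{-1}\otimes B_i+zq_i^{-1}e_ik_i^{-1}\otimes1 .
\]
This is a linear system with rational coefficients. So it suffices to show that every formal solution $Q=Q_0+zQ_1+\cdots$ is scalar.

The term $Q_0$ commutes with all the $f_i$. The module $V$ is simple over the subalgebra generated by the $f_i$ and $k_i^{\pm1}$ \cite{Bo}. Hence an endomorphism of $V$ commuting with all the $f_i$ is scalar: its components of nonzero weight have nonzero invariant kernels, so they vanish, and Schur's lemma applies to the rest. Thus $Q_0=1\otimes C$.

At the next order we get $[f_i\otimes1,Q_1]+k_i^{-1}\otimes[B_i,C]=0$. Multiply by the projector onto a simple summand of $V$ for the subalgebra generated by $e_i,f_i,k_i^{\pm1}$, and take the trace over $V$. The first term drops out, and the trace of $k_i^{-1}$ is a nonzero $q$-number. So $[B_i,C]=0$, and $C$ is scalar. Now repeat the argument with $(Q-Q_0)/z$.
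\end{proof}

\medskip
{\bf b. The elliptic $K$-operator as a connection matrix.}

Let $K,K'$ be the operators of two finite dimensional $O_q(\ag)$-modules $\mathsf M,\mathsf M'$. For $1\le j\le n$, put
\[
W_j=V_1(z_1)\otimes\cdots\otimes V_j(z_j),\qquad W'_j=V_{j+1}(z_{j+1})\otimes\cdots\otimes V_n(z_n).
\]
Let $A^{(j)}$ be the operator $A$ of Section 2 for the pair $(W_j,W'_j)$. By the coproduct formulas it is a product of the operators $R$, $S$, $K$, $L$ of the single factors. The boundary $q$KZ equations \cite{C2,JKKMW}, for a function $\Psi$ with values in $V_1\otimes\cdots\otimes V_n\otimes\mathsf M\otimes\mathsf M'$, are
\begin{equation}\label{qkz}
\Psi(z_1,\dots,z_n)=A^{(j)}\,\Psi(pz_1,\dots,pz_j,z_{j+1},\dots,z_n),\qquad1\le j\le n .
\end{equation}

Write $h_{\le j}=h_1+\cdots+h_j$. The twistor $J$ satisfies the shifted cocycle identity \cite{JKOS}
\[
J_{V_1\otimes V_2,V_3}(x)\,J_{12}(x)=J_{V_1,V_2\otimes V_3}(x)\,J_{23}(xq^{-h_1}).
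\]
So there are operators $J_{1\dots n}$, equal to $1$ for $n=1$, such that for every $j<n$
\begin{equation}\label{coc}
J_{1\dots n}(x)=J_{W_j,W'_j}(x)\,J_{1\dots j}(x)\,J_{j+1\dots n}(xq^{-h_{\le j}}).
\end{equation}
Put $F_{1\dots n}=X_{W_n}J_{1\dots n}$.

\begin{thm}\label{th3}
Let $0<|\ve|<1$ and $x\in H$. Assume that $p^kx^{2\mu}\notin q^{\mathbb Q}$ for all $k\ge1$ and $\mu\in P$.
\begin{enumerate}
\item For every module $V$, formula \eqref{Kell} defines a meromorphic, generically invertible function on $\C^*$ with values in $\End(V\otimes\mathsf M\otimes\mathsf M')$. These functions satisfy \eqref{ERE}.
\item If $V,\mathsf M,\mathsf M'$ are simple, there is a scalar function $c(z)$ such that
\[
\cK_V(pz)=c(z)\,x^{-2}g^2\,\cK_V(z)\,x^2g^2 .
\]
So the ratios of the entries of $\cK_V$ are quotients of theta functions.
\item The function $F=F_{1\dots n}$ is meromorphic on $(\C^*)^n$. It is holomorphic, with value $1$, at the origin of the coordinates $z_1/z_2,\dots,z_{n-1}/z_n,z_n$. Multiplied on the right by a diagonal matrix of powers of the $z_j$, it is a fundamental solution of \eqref{qkz}. Its connection matrices are given by
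\begin{align*}
R_{j,j+1}F_{1\dots n}&=F_{1\dots j+1,j\dots n}\;\cR_{j,j+1}(xq^{-h_{\le j-1}}),\\
K_nF_{1\dots n}&=F_{1\dots n-1,\bar n}\;\cK_n(xq^{-h_{\le n-1}}).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
(1) Solve \eqref{Pi} degree by degree. The Taylor coefficients of $X$, $X_{12}$, $J$ and $E$ are rational functions of $\ve$ and $x$. Their denominators are products of factors $1-p^kx^{2\mu}q^r$ with $k\ge1$ and $r\in\mathbb Q$. By assumption these do not vanish, at $x$ or at any $xq^\nu$. Each identity of Proposition \ref{key} is a list of polynomial identities between such coefficients, so it holds for the given $\ve$ and $x$.

By Lemmas \ref{conv} and \ref{mero} the four series converge near the origin, and \eqref{Pi} continues them meromorphically. Hence Proposition \ref{key} and \eqref{exch} hold as identities of meromorphic functions. The proof of Theorem \ref{th1} now applies.

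(2) Equation \eqref{Pi} for $X_V(z)$ and for $X_{\bar V}(1/(pz))$ gives
\[
\cK_V(pz)=\bar D\,X_{\bar V}(z^{-1})^{-1}K_{\bar V}(z^{-1})^{-1}\big[L_V(z)L_{\bar V}(1/(pz))\big]^{-1}X_V(z)\,D .
\]
The bracket equals $xK'_V(\ve z)K'_{\bar V}(1/(\ve z))x^{-1}$. By Lemma \ref{unit} it is scalar, and $K_{\bar V}(z^{-1})^{-1}$ is a scalar multiple of $K_V(z)$. Finally $D=x^2g^2$ and $\bar D=x^{-2}g^2$.

(3) The analytic properties follow as in (1). By \eqref{univ}, the operator $X_{12}$ of the pair $(W_j,W'_j)$ is $X_{W_n}$. So \eqref{coc} gives
\begin{equation}\label{Fj}
F=F_{W_j,W'_j}\,J_{1\dots j}(x)\,J_{j+1\dots n}(xq^{-h_{\le j}}).
\end{equation}
The last two factors commute with $D_{W_j}$, and they do not change when $z_1,\dots,z_j$ are multiplied by $p$. By \eqref{Feq},
\[
F\,D_{W_j}=A^{(j)}F(pz_1,\dots,pz_j,z_{j+1},\dots,z_n).
\]
The $D_{W_j}$ are constant diagonal matrices, so they are absorbed by a diagonal matrix of powers of the $z_j$. This gives the fundamental solution.

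By \eqref{coc}, $F$ is the product of two factors: the operator $F$ with $n-1$ legs, in which $V_j(z_j)\otimes V_{j+1}(z_{j+1})$ is a single leg, and $J_{j,j+1}(xq^{-h_{\le j-1}})$. The operator $R_{j,j+1}$ intertwines the first factor with its counterpart for the opposite order of $V_j,V_{j+1}$. This gives the first connection formula. The second follows from \eqref{Fj} with $j=n-1$ and from \eqref{exch}, because $J_{1\dots n-1}$ preserves $h_{\le n-1}$.
\end{proof}

The three theorems give the boundary counterpart of the scheme recalled in the Introduction:
\[
\boxed{\cB\otimes\cB',\ (K,K')}\ \overset{\text{Thms \ref{th1}, \ref{th2}}}{\longleftrightarrow}\ \boxed{\text{elliptic }\cK}\ \xleftarrow{\ \text{Thm \ref{th3}}\ }\ \boxed{\text{boundary $q$KZ}}
\]
The classification in Theorem \ref{th2} is formal in the nome and concerns solutions normalized as in \eqref{gauss}. We have not treated boundaries given by Satake diagrams with black nodes, nor convergence for $|q|=1$.

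\end{document}
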